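\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Construction}[Theorem]{Construction}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bE}{\mathbf{E}}
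\newcommand{\uni}{\mathbf{1}}
\newcommand{\KS}{\mathbf{KS}}
\newcommand{\HH}{\mathcal{HH}}
\newcommand{\Hl}{\mathcal{H}_\bullet}
\newcommand{\Hu}{\mathcal{H}^\bullet}
\newcommand{\cyc}{\circlearrowleft}
\newcommand{\PR}{\mathrm{Pr}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Act}{Act}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\LMod}{LMod}
\DeclareMathOperator{\RMod}{RMod}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Dual}{Dual}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\BAR}{Bar}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\cross}{cr}
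\DeclareMathOperator{\colim}{colim}
\newcommand{\hDef}{\widehat{\Def}{}}

\begin{document}

\title{Moduli theory determines Hochschild pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a commutative ring spectrum and let $\CC$ be a dualizable $A$-linear stable $\infty$-category. We prove that the Kontsevich--Soibelman algebra $(\HH^\bullet(\CC/A),\HH_\bullet(\CC/A))$ carries the same information as the limit of the Goodwillie tower of the map which sends a deformation of $\CC$ to its Hochschild homology. No hypothesis on $A$ is needed. When $A$ is connective and bounded, for example an ordinary commutative ring, we also extend Iwanari's comparison diagram from trivial square-zero extensions in characteristic zero to all Artin algebras, and we prove that the Hochschild pair is the only structure which makes it commute.
\end{abstract}

\maketitle

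\section{Introduction}

Hochschild cohomology has been the basic invariant of noncommutative deformation theory since the work of Gerstenhaber \cite{Ger}. Over a field, Lurie \cite[Section 5.3]{DAG} showed that the $\bE_2$-algebra of Hochschild cochains of a linear $\infty$-category corresponds to the formal moduli problem which best approximates its deformation functor. Thus the $\bE_2$-algebra can be recovered from the deformations.

Let $A$ be a commutative ring spectrum and let $\CC$ be a dualizable $A$-linear stable $\infty$-category, for instance the Ind-completion of a small one. Put $\Hu=\HH^\bullet(\CC/A)$ and $\Hl=\HH_\bullet(\CC/A)$. The Hochschild pair $(\Hu,\Hl)$ is an algebra over the Kontsevich--Soibelman operad $\KS$ \cite{KS}, \cite{I1}, \cite{BR}. In general, a $\KS$-algebra consists of an $\bE_2$-algebra $B$, an $A$-module $H$ with $S^1$-action, and an $S^1$-equivariant action of $\HH_\bullet(B/A)$ on $H$. We write $\KS(B,H)$ for the space of such actions. The purpose of this paper is to recover the entire $\KS$-algebra $(\Hu,\Hl)$ from deformations, over an arbitrary base.

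We first describe the functors involved. For an augmented $\bE_2$-algebra $R\to A$, let $\Def_\CC(R)$ be the space of deformations $\CC_R$ of $\CC$ to $R$. Following Iwanari \cite{I2}, let $\Def^\cyc_H(R)$ be the space of \emph{cyclic deformations} of $H$, that is, $S^1$-equivariant deformations of $H$ to $\HH_\bullet(R/A)$. The rule $\CC_R\mapsto\HH_\bullet(\CC_R/A)$ defines a map $M^\cyc_\CC:\Def_\CC\to\Def^\cyc_{\Hl}$. If $R$ is commutative, base change along $\HH_\bullet(R/A)\to R$ leads further to the space $\Def^{S^1}_H(R)$ of $S^1$-equivariant deformations of $H$ to $R$. On the algebraic side, let $\DD_n$ denote $\bE_n$-Koszul duality and let $\Alg_2^+$ be the $\infty$-category of augmented $\bE_2$-algebras over $A$. For $B\in\Alg_2^+$ we put
\begin{gather*}
\FF_B(R)=\Map_{\Alg_2^+}(\DD_2R,B),\qquad \FF^\cyc_H(R)=\KS(\DD_2R,H),\\
\FF^{S^1}_H(R)=\Map_{\Alg_1}(\DD_1R,\End(H)^{hS^1}).
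\end{gather*}
Let $B_\CC=A\times\Hu\in\Alg_2^+$. The space $\KS(\Hu,H)$ is a union of components of $\KS(B_\CC,H)$, so nothing is lost if we view the Hochschild pair as a point of $\KS(B_\CC,\Hl)$. Restricting it along maps $\DD_2R\to B_\CC$ gives $\mathfrak{T}_\CC:\FF_{B_\CC}\to\FF^\cyc_{\Hl}$.

The main theorem of \cite{I2} (Theorems 1.1 and 1.2 there) is a commutative diagram
\begin{equation}\label{maindiagram}
\vcenter{\xymatrix{
\Def_\CC \ar[r]^{M^\cyc_\CC} \ar[d]_{J_\CC} & \Def^\cyc_{\Hl} \ar[r] \ar[d]^{J^\cyc} & \Def^{S^1}_{\Hl} \ar[d] \\
\FF_{B_\CC} \ar[r]^{\mathfrak{T}_\CC} & \FF^\cyc_{\Hl} \ar[r] & \FF^{S^1}_{\Hl}.
}}
\end{equation}
In that theorem $A$ is a bounded noetherian connective dg algebra of characteristic zero, $\CC$ is compactly generated, and $R$ ranges over commutative trivial square-zero extensions. The lower row is then given by a Lie algebra action extracted from the Hochschild pair. So the theorem interprets a part of the $\KS$-algebra, and it does not assert that the upper row determines the lower row.

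\vspace{2mm}

{\it Arbitrary base rings.}
Let $\KK\subset\Alg_2^+$ be the full subcategory generated under finite colimits by the free algebras on perfect $A$-modules. A functor $X$ from $\KK$ to spaces is \emph{reduced} if $X(A)$ is contractible. Its \emph{completion} is the limit $\widehat X=\varprojlim_nP_nX$ of its Goodwillie tower. For an $A$-module $M$, put $\bV_M(R)=\Omega^\infty(M\otimes_A\overline R)$, where $\overline R$ is the augmentation ideal. We call a reduced functor $X$ a \emph{Taylor stack} if $X\to\widehat X$ is an equivalence and $\Omega^mX\simeq\widehat{\bV}_M$ for some $m\ge0$ and some $M$.

The functor $\Def^\cyc_H$ is the $S^1$-fixed points of the functor $\Def^u_H$ of nonequivariant deformations of $H$ to $\HH_\bullet(R/A)$. We complete before taking fixed points, and put $\hDef^\cyc_H=(\hDef^u_H)^{hS^1}$. Then $M^\cyc_\CC$ induces $\widehat M^\cyc_\CC:\hDef_\CC\to\hDef^\cyc_{\Hl}$. These definitions use neither Koszul duality nor Hochschild cohomology.

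\begin{Theorem}\label{main1}
Let $A$ be any commutative ring spectrum. Consider functors on $\KK$.
\begin{enumerate}
\item The assignment $B\mapsto\FF_B$ is an equivalence from $\Alg_2^+$ to the $\infty$-category of Taylor stacks.
\item For every $B\in\Alg_2^+$ and every $A$-module $H$ with $S^1$-action, there are natural equivalences $\hDef^\cyc_H\simeq\FF^\cyc_H$ and
\[
\KS(B,H)\simeq\Map(\FF_B,\hDef^\cyc_H).
\]
\item For every dualizable $\CC$, the map $J_\CC$ induces an equivalence $\hDef_\CC\simeq\FF_{B_\CC}$. Under (2), the Hochschild pair corresponds to $\widehat M^\cyc_\CC$.
\end{enumerate}
In particular, the $\KS$-algebra $(\Hu,\Hl)$ and the map $\widehat M^\cyc_\CC:\hDef_\CC\to\hDef^\cyc_{\Hl}$, taken together with the $S^1$-module $\Hl$, determine each other.
\end{Theorem}

\vspace{1mm}

{\it Artin algebras.}
Suppose that $A$ is connective and \emph{bounded}, meaning that $\pi_iA=0$ for $i\gg0$. For $n=1,2,\infty$, let $\Art_n$ be the smallest full subcategory of augmented $\bE_n$-algebras which contains $A$ and is closed under the pullbacks $R\mapsto R\times_{A\oplus A[m]}A$ with $m\ge1$. Over a field these are the usual derived Artin algebras. The test algebras of \cite{I2} lie in $\Art_\infty$.

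\begin{Theorem}\label{main2}
Let $A$ be connective and bounded, and let $\CC$ be dualizable.
\begin{enumerate}
\item The commutative diagram \eqref{maindiagram} exists on $\Art_\infty$, and its left square exists on $\Art_2$. The functors $\FF_{B_\CC}$ and $\FF^{S^1}_{\Hl}$ are formal moduli problems, and $\FF^\cyc_H(R)$ is the space of $S^1$-equivariant actions of $\DD_1\HH_\bullet(R/A)$ on $H$.
\item For every $H$, and for functors on $\Art_2$, both maps
\[
\KS(B_\CC,H)\longrightarrow\Map(\FF_{B_\CC},\FF^\cyc_H)\stackrel{J_\CC^*}{\longrightarrow}\Map(\Def_\CC,\FF^\cyc_H)
\]
are equivalences. Hence the space of pairs, consisting of a point of $\KS(B_\CC,\Hl)$ and a homotopy filling the resulting left square of \eqref{maindiagram}, is contractible. Its point is the Hochschild pair.
\end{enumerate}
\end{Theorem}

There is no noetherian hypothesis and no restriction on the characteristic. Over a field of characteristic $p$, for example, the composite of the lower row of \eqref{maindiagram} is a map of spectral partition Lie algebras by \cite{BM}. Over a field we can also remove Koszul duality from the statement. Let $\Def^{\cyc,n}_H(R)$ be the space of $S^1$-equivariant deformations of $H$ to $\tau_{\le n}\HH_\bullet(R/A)$.

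\begin{Corollary}\label{maincor}
Let $A$ be a field and let $H$ be bounded below. For functors on $\Art_2$,
\[
\KS(B_\CC,H)\simeq\Map\bigl(\Def_\CC,\varprojlim\nolimits_n\Def^{\cyc,n}_H\bigr).
\]
If $H=\Hl$, the Hochschild pair corresponds to the map induced by $\CC_R\mapsto\HH_\bullet(\CC_R/A)$.
\end{Corollary}

The completions in Theorem~\ref{main1} cannot be omitted, since $M^\cyc_\CC$ need not factor through $J_\CC$ (Example~\ref{weyl}). Boundedness cannot be omitted from Theorem~\ref{main2} (Example~\ref{unbounded}).

\vspace{2mm}

{\it Earlier work.}
Cyclic deformations and the formal construction of the left square of \eqref{maindiagram}, which we recall in Section~\ref{secdef}, are due to Iwanari \cite{I2}, who applied them to $D$-modules in \cite{I3}. His papers \cite{I4}, \cite{I5} show that the analogue of $J_\CC$ is an equivalence for categories and higher categories with complete $t$-structures over a field. Moore \cite{Mo} treats deformations of categories in mixed characteristic. The new point here is the converse direction: the map $M^\cyc_\CC$ determines the action on Hochschild homology.

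Several ingredients of the proof have predecessors. The comparison of deformation functors after looping is Lurie's method \cite[Section 5]{DAG}; see also Francis \cite{Fr}. Dualities between the Hochschild homologies of Koszul dual algebras were proved under finiteness and connectivity hypotheses by Campbell \cite{Ca} and by Ayala and Francis \cite{AF2}. We need such a duality for one specific map over any $A$, so we prove it directly. Lemma~\ref{tails} rests on the nilpotence of Euler classes on configuration spaces, which Heuts and Land \cite{HL} use for a related purpose.

Sections 2 and 3 contain the notation and the results we quote, and Section 4 outlines the argument. Section~\ref{secdef} constructs the left square and computes its vertical maps after looping. Section~\ref{seckoszul} proves the duality statements. Section~\ref{sectaylor} computes the Goodwillie towers. The main results are proved in Section~\ref{secmain}.

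\section{Notation and Convention}

We follow the terminology of \cite{HA} and use homological grading.
\begin{itemize}
\item $\SSS$: the $\infty$-category of spaces in a universe in which presentable $\infty$-categories are small. Mapping spaces are written $\Map$ and mapping spectra $\map$.
\item $\Alg_n(\MM)$, $\Alg_n^+(\MM)$: the $\bE_n$-algebras and the augmented $\bE_n$-algebras in a symmetric monoidal $\infty$-category $\MM$ with unit $\uni$. We omit $\MM$ when it is $\Mod_A$, and we identify $\Alg_2(\MM)$ with $\Alg_1(\Alg_1(\MM))$. The free augmented algebra functor is $\Free_n$.
\item $\VV$: a stable presentably symmetric monoidal $\infty$-category. We use $\Mod_A$ and its graded and filtered versions. We write $\Hom$ for morphism objects and put $X^\vee=\Hom(X,\uni)$.
\item $\PR_\VV$: the presentable $\VV$-linear $\infty$-categories. We put $\PR_A=\PR_{\Mod_A}$.
\item $\Act_M(G)$: the space of left $G$-module structures on an object $M$. It is $\Map_{\Alg_1}(G,\End(M))$ when the endomorphism algebra exists.
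\end{itemize}
The category attached to an algebra is its category of right modules. This differs from \cite{I1}, \cite{I2} by passage to opposite algebras.

\section{Background}

\subsection{Dualizable categories and Hochschild pairs}\label{bgcat}
The functor $\Theta:\Alg_1(\VV)\to(\PR_\VV)_{\VV/}$, $B\mapsto(\RMod_B,B)$, is symmetric monoidal and fully faithful. Its right adjoint takes the endomorphisms of the marked object \cite[4.8.5]{HA}. In particular, $\Theta$ preserves geometric realizations as a functor to $\PR_\VV$, and it sends $\bE_2$-algebras to monoidal categories.

Let $\Dual_A\subset\PR_A$ consist of the dualizable categories and of the functors whose right adjoints preserve colimits. It has colimits, and the inclusion is symmetric monoidal and preserves them. For $\NN\in\Dual_A$, the colimit functor $\Ind(\NN^{\omega_1})\to\NN$ has a fully faithful left adjoint. See \cite[Section 1]{Ef} for these facts. Hochschild homology is a symmetric monoidal functor
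\[
h=\HH_\bullet(-/A):\Dual_A\longrightarrow\Mod_A^{S^1}=\Fun(BS^1,\Mod_A)
\]
which sends localization sequences to cofiber sequences \cite[Sections 2--4]{HSS}. On compactly generated categories it is the usual invariant and preserves filtered colimits. For an algebra $B$ we write $hB=h(\Theta B)$. This is the cyclic bar construction. That construction makes sense in any $\VV$, is symmetric monoidal, and preserves geometric realizations of algebras.

The $\bE_2$-algebra $\Hu$ is the endomorphism algebra of $\id_\CC$ in the monoidal category $\End(\CC)\in\Alg_1(\PR_A)$. Hence
\[
\Act_\CC(\Theta F)\simeq\Map_{\Alg_2}(F,\Hu)\simeq\Map_{\Alg_2^+}(F,B_\CC)\qquad(F\in\Alg_2^+).
\]
Every action of $\Theta F$ on $\CC$, for any $\bE_2$-algebra $F$, is an action in $\Dual_A$. Indeed, the right adjoint of $\Theta F\otimes\CC\to\CC$ becomes the identity after composition with the conservative colimit-preserving forgetful functor $\Theta F\otimes\CC\to\CC$. Applying $h$ to the universal action gives a point of
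\[
\KS(\Hu,\Hl)=\Act_{\Hl}(h\Hu)^{hS^1}.
\]
This point is the Hochschild pair \cite{I1}, \cite[Section 2]{BR}. Since $hB_\CC\simeq A\times h\Hu$, the space $\KS(\Hu,H)$ is the union of those components of $\KS(B_\CC,H)$ on which the idempotent $(0,1)$ acts invertibly. The algebra $\Hu$ is obtained from $B_\CC$ by inverting the unit element of the ring $\pi_0\overline{B_\CC}$.

\subsection{Bar constructions and Koszul duals}\label{bgkoszul}
Put $\BAR G=\uni\otimes_G\uni$. The functor $\Alg_n^+(\VV)\to\VV$, $F\mapsto\overline{\BAR^nF}$, is left adjoint to the trivial square-zero extension functor $t_n(M)=\uni\oplus M[-n]$. Moreover,
\begin{equation}\label{loopstrivial}
\Omega^nB\simeq t_n(\overline B)\qquad\text{for all }B\in\Alg_n^+(\VV).
\end{equation}
Both statements are proved in \cite[Section 2]{HL}. The first implies $\overline{\BAR^n\Free_nV}\simeq V[n]$.

A \emph{pairing} of augmented $\bE_n$-algebras is a map of $\bE_n$-algebras $P\otimes Q\to\uni$ extending the two augmentations. Pairings correspond to augmented maps $P\to\DD_nQ$, and equally to maps $Q\to\DD_nP$ \cite[5.2.5]{HA}. Hence $\DD_n$ sends colimits to limits. In a closed symmetric monoidal $\infty$-category with geometric realizations, $\DD_1G=\End_G(\uni)\simeq(\BAR G)^\vee$.

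\subsection{Goodwillie calculus}\label{bggoodwillie}
Let $\mathcal A$ be a pointed $\infty$-category with finite colimits. We use the following results of Goodwillie \cite{Go}, in the generality of \cite[6.1.1--6.1.4]{HA}. The inclusion of the $n$-excisive functors into $\Fun(\mathcal A,\SSS)$ has a left exact left adjoint $P_n$. It commutes with restriction along functors which preserve finite colimits. The diagonal of a functor of $n$ variables which is excisive in each variable is $n$-excisive. For reduced $X$, the multilinearized cross effect
\[
\partial_jX(R_1,\dots,R_j)=\colim_k\Omega^{jk}\cross_jX(\Sigma^kR_1,\dots,\Sigma^kR_j)
\]
lifts uniquely to a spectrum-valued functor which preserves finite colimits in each variable. Finally, for a map $f$ of reduced functors, $P_nf$ is an equivalence if and only if $\partial_jf$ is an equivalence for all $j\le n$. This combines the delooping theorem with the classification of homogeneous functors \cite[6.1.2.4, 6.1.4.7]{HA}.

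\section{Guide}

(i) The functor $\FF^\cyc_H$ need not be a formal moduli problem, because $h$ does not preserve coproducts of algebras. So the universal property of a formal moduli completion does not apply to maps into it. Instead we use that $\KS(-,H)$ is a limit of polynomial functors (Lemma~\ref{admissible}). Maps into such a functor do not distinguish between reduced functors which agree after looping. It is therefore enough to understand $J_\CC$ and $J^\cyc$ after looping.

(ii) After looping, these maps are contractions with the pairings of $R$ with $\BAR^2\DD_2R$ and of $hR$ with $\BAR h\DD_2R$ (Proposition~\ref{loops}). If $R$ is free, both pairings are perfect in each weight (Proposition~\ref{graded}). The contractions are then canonical maps from a sum to a product.

(iii) Over a general base the sum and the product differ, but they have the same Goodwillie tower (Lemma~\ref{tails}). This gives Theorem~\ref{main1}. For Artin algebras over a bounded base, a connectivity estimate takes the place of this step (Proposition~\ref{artin}).

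\section{Deformations and their loop spaces}\label{secdef}

We recall the formalism of \cite[Sections 5 and 6]{I2}, extend it to dualizable categories, and compute the comparison maps near the trivial deformation.

\subsection{Deformations and pairings}

\begin{Construction}\label{abstract}
Let $\MM$ be a symmetric monoidal $\infty$-category with geometric realizations which are preserved by the tensor product. Let $M$ be an object of $\MM$, or of an $\infty$-category tensored over $\MM$ with the same property. For $S\in\Alg_1^+(\MM)$, let $\Def_M(S)$ be the space of right $S$-modules $N$ with an equivalence $N\otimes_S\uni\simeq M$. Its base point is $M\otimes S$.

A pairing $\mu:S\otimes G\to\uni$ makes the unit into a left $S\otimes G$-module $\uni_\mu$. The functor $K_\mu=-\otimes_S\uni_\mu$ from right $S$-modules to left $G$-modules induces
\[
J_\mu:\Def_M(S)\longrightarrow\Act_M(G).
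\]
By functoriality of relative tensor products, these maps are coherently compatible with base change in $S$ and restriction in $G$; see \cite[Section 5]{I2}. The object $\BAR G=\uni\otimes_G\uni_\mu$ is a left $S$-module. Its action followed by its augmentation is a map
\[
\mu':S\otimes\BAR G\longrightarrow\uni.
\]
The formation of $\mu'$ is natural in $\mu$, and it commutes with symmetric monoidal functors which preserve geometric realizations.

In particular, take $\MM=\Alg_1(\VV)$. A pairing $\mu:R\otimes F\to\uni$ of $\bE_2$-algebras gives a pairing $\mu':R\otimes\BAR F\to\uni$ of $\bE_1$-algebras, and then a map $\mu'':R\otimes\BAR^2F\to\uni$ in $\VV$.
\end{Construction}

\begin{Lemma}\label{contraction}
Let $\MM$ be $\VV$ or $\PR_\VV$. In the first case $M$ may be an object of any presentable $\VV$-linear category.
\begin{enumerate}
\item The functor $K_\mu$ sends $M\otimes S$ to $M$ with the trivial $G$-action. On endomorphism objects it induces the contraction
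\[
\Hom(M,M\otimes S)\longrightarrow\Hom(M\otimes\BAR G,M),\qquad f\mapsto(\id\otimes\mu')\circ(f\otimes\id).
\]
\item Let $\mu:R\otimes F\to\uni$ be a pairing of $\bE_2$-algebras in $\VV$, let $\CC\in\PR_\VV$, and put $\EE=\End(\CC)$. The contraction for $\Theta\mu$ and $\CC$ is the functor $K_{\mu'}:\RMod_R(\EE)\to\LMod_{\BAR F}(\EE)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $E\in\MM$ and $f:E\otimes M\to M\otimes S$. The functor $K_\mu$ sends the $S$-linear extension of $f$ to the $G$-linear composite
\[
E\otimes M\otimes\uni_\mu\stackrel{f}{\longrightarrow}M\otimes S\otimes\uni_\mu\longrightarrow M\otimes\uni_\mu .
\]
The functor which gives an object the trivial $G$-action is right adjoint to $\uni\otimes_G-$. The adjoint of the composite is obtained by applying $\uni\otimes_G-$ and then $\BAR G\to\uni$. This is the stated formula.

(2) The category $\Theta B$ is dualizable with dual $\LMod_B$ \cite[4.8.4]{HA}. Hence $\Hom(\CC,\CC\otimes\Theta R)\simeq\RMod_R(\EE)$ and $\Hom(\CC\otimes\Theta\BAR F,\CC)\simeq\LMod_{\BAR F}(\EE)$. The second equivalence evaluates on the free module. Moreover $(\Theta\mu)'=\Theta(\mu')$. So the contraction sends $N$ to $(N\otimes\BAR F)\otimes_{R\otimes\BAR F}\uni\simeq N\otimes_R\uni_{\mu'}$.
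\end{proof}

\begin{Lemma}\label{criterion}
Let $n=1$ or $2$. A pairing $\mu:P\otimes Q\to\uni$ of $\bE_n$-algebras in $\VV$ exhibits $P$ as $\DD_nQ$ if and only if $\mu'$ (for $n=1$) or $\mu''$ (for $n=2$) induces an equivalence $P\to(\BAR^nQ)^\vee$.
\end{Lemma}

\begin{proof}
For $n=1$ this is the description $\DD_1Q=\End_Q(\uni)$. Let $n=2$. By Lemma~\ref{contraction} with $\CC=\VV$, the monoidal functor $\Theta P\to\DD_1\Theta Q$ classifying $\Theta\mu$ has underlying functor $K_{\mu'}:\RMod_P\to\LMod_{\BAR Q}$. By the adjunction in Section~\ref{bgcat}, $\DD_2Q$ is the endomorphism algebra of the unit of $\DD_1\Theta Q$. So the map $P\to\DD_2Q$ has as underlying $\bE_1$-map the map $P\to\End_{\BAR Q}(\uni)$ which classifies $\mu'$. Now apply the case $n=1$.
\end{proof}

It follows that restriction to generators identifies pairings $\Free_nW\otimes F\to\uni$ with maps $W\otimes\overline{\BAR^nF}\to\uni$, naturally in $F$. This gives an equivalence
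\begin{equation}\label{dualfree}
\DD_n\Free_nW\simeq t_n(W^\vee).
\end{equation}

\subsection{The comparison square}
For compactly generated categories the next lemma is \cite[Lemma 6.3]{I2}.

\begin{Lemma}\label{basechange}
Let $R\to R'$ be a map of $\bE_2$-algebras and let $\NN$ be a right $\Theta R$-module in $\Dual_A$. The canonical map $h\NN\otimes_{hR}hR'\to h(\NN\otimes_{\Theta R}\Theta R')$ is an equivalence.
\end{Lemma}

\begin{proof}
Suppose that $\NN$ has a compact generator $x$. Then $(\NN,x)=\Theta(\End(x))$. By full faithfulness, the module structure comes from a right $R$-module structure on $\End(x)$ in $\Alg_1$. The claim follows because $\Theta$ and $h\Theta$ preserve relative tensor products. A compactly generated $\NN$ is the filtered colimit of its localizing subcategories generated by one compact object. These are $\Theta R$-submodules, so the claim holds for such $\NN$.

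In general, $\NN'=\Ind(\NN^{\omega_1})$ is a $\Theta R$-module and $\NN'\to\NN$ is linear. Since $\Theta R$ is generated under colimits by shifts of its unit, a colimit-preserving adjoint of a linear functor is linear. In particular the left adjoint $\NN\to\NN'$ is linear. Its cofiber $\NN''$ is generated by the images of the compact objects of $\NN'$, which are compact. Both functors in the localization sequence $\NN\to\NN'\to\NN''$ have linear colimit-preserving right adjoints. Hence it remains a localization sequence after applying $-\otimes_{\Theta R}\Theta R'$. Both sides of the canonical map send it to a cofiber sequence, and the claim follows from the cases $\NN'$ and $\NN''$.
\end{proof}

\begin{Construction}\label{square}
For $R\in\Alg_2^+$, let $\mu:R\otimes\DD_2R\to A$ be the universal pairing. We write $\Def_\CC(R)$ for $\Def_\CC(\Theta R)$, formed in $\Dual_A$, and put
\[
J_\CC=J_{\Theta\mu}:\Def_\CC(R)\longrightarrow\Act_\CC(\Theta\DD_2R)=\FF_{B_\CC}(R).
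\]
For $H\in\Mod_A^{S^1}$, we form in $\Mod_A$ the map
\[
J^u=J_{h\mu}:\Def^u_H(R):=\Def_H(hR)\longrightarrow\FF^u_H(R):=\Act_H(h\DD_2R).
\]
It is $S^1$-equivariant, and its fixed points are $J^\cyc:\Def^\cyc_H\to\FF^\cyc_H$. By Lemma~\ref{basechange}, $h$ induces a natural transformation $M^\cyc_\CC$. The same lemma shows that the natural map
\[
K_{h\mu}(h\CC_R)\longrightarrow h(K_{\Theta\mu}\CC_R)
\]
of $S^1$-equivariant $h\DD_2R$-modules is an equivalence. This is a homotopy $J^\cyc\circ M^\cyc_\CC\simeq\mathfrak T_\CC\circ J_\CC$. So the left square of \eqref{maindiagram} commutes on all of $\Alg_2^+$, as in \cite[Construction 8.6]{I2}.
\end{Construction}

Suppose that we are given a map $X\otimes Y\to A$, where $X$ and $Y$ are modules under and over $A$. For an object $M$ of a presentable $A$-linear category, we denote the contraction on reduced parts by
\[
c_M(X,Y):\map(M,M\otimes\overline X)\longrightarrow\map(M\otimes\overline Y,M).
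\]

\begin{Proposition}\label{loops}
There are the following natural identifications.
\begin{enumerate}
\item For a pairing $\nu:S\otimes G\to A$ of $\bE_1$-algebras, $\Omega^2J_\nu\simeq\Omega^{\infty+1}c_M(S,\BAR G)$.
\item $\Omega^3J_\CC\simeq\Omega^{\infty+1}c_{\id_\CC}(R,\BAR^2\DD_2R)$, where $\id_\CC\in\End(\CC)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
The space $\Omega\Def_M(S)$ consists of the automorphisms of $M\otimes S$ which lift $\id_M$. It is a union of components of the space of endomorphisms which lift $\id_M$. The same holds for $\Omega\Act_M(G)$ and the trivial module. Thus $\Omega J_\nu$ is obtained from the map in Lemma~\ref{contraction} (1) by taking fibers over $\id_M$ and restricting to some components, including those of the base points. One more loop gives (1).

The same argument and Lemma~\ref{contraction} (2) show that $\Omega J_\CC$ is such a restriction of $J_{\mu'}:\Def_{\id_\CC}(R)\to\Act_{\id_\CC}(\BAR\DD_2R)$. Hence $\Omega^3J_\CC\simeq\Omega^2J_{\mu'}$, and (2) follows from (1).
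\end{proof}

\begin{Remark}
If $\CC$ is compactly generated, the deformation functor of \cite{I2} is the union of the components of $\Def_\CC$ given by compactly generated deformations. It has the same loop space as $\Def_\CC$. All our theorems hold for it, with the same proofs.
\end{Remark}

\section{Koszul duality and Hochschild homology}\label{seckoszul}

We prove duality statements for graded algebras over any $A$, and deduce the case of Artin algebras by a filtration.

\subsection{Graded algebras}
Let $\VV$ be the category of $\mathbf Z$-graded $A$-modules, so that $(X^\vee)_w=(X_{-w})^\vee$. We call an augmented algebra $Q$ \emph{positive} if every $Q_w$ is perfect and $\overline Q$ is concentrated in positive weights. \emph{Negative} algebras are defined likewise. In each weight, the normalized bar and cyclic bar constructions of such an algebra have finitely many terms. Hence $\BAR$ and $h$ preserve each of the two conditions, and $\DD_n$ exchanges them.

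\begin{Proposition}\label{graded}
Let $n=1$ or $2$, and let $Q$ be a positive or negative $\bE_n$-algebra. Suppose that $\mu:P\otimes Q\to A$ exhibits $P$ as $\DD_nQ$.
\begin{enumerate}
\item The pairing $\mu$ exhibits $Q$ as $\DD_nP$.
\item If $n=2$, then $h\mu$ exhibits $hP$ as $\DD_1hQ$.
\end{enumerate}
\end{Proposition}

\begin{proof}
By symmetry we take $Q$ positive. We use the following d\'evissage. Let $G$ be a positive $\bE_1$-algebra, and let $N$ be a left $G$-module with perfect components, concentrated in nonnegative weights. Then $N/N_{\ge m}$ lies in the thick subcategory generated by the weight shifts of the augmentation module $A$. Consider a transformation between exact functors which is compatible with weight shifts. Suppose that both functors send modules of weights $\ge m$ to objects which vanish in weights $|w|<m$. If the transformation is invertible at $A$, it is then invertible at $N$.

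\emph{Step 1: assertion (1) for $n=1$.} The functors $N\mapsto N^\dagger=\Hom_Q(N,A_\mu)$ and $L\mapsto L^\dagger=\Hom_P(L,A_\mu)$ form a contravariant adjunction between left $Q$-modules and left $P$-modules. If $N$ has weights $\ge m$, then $N^\dagger$ has weights $\le-m$ and $N^{\dagger\dagger}$ has weights $\ge m$. The unit $N\to N^{\dagger\dagger}$ is invertible at $A$, because $A^\dagger\simeq P$. So it is invertible at $N=Q$, where it is the map $Q\to\End_P(A)$.

\emph{Step 2: for $n=1$, the map $hP\to(hQ)^\vee$ induced by $h\mu$ is an equivalence.} Put $S=P\otimes P^{op}$ and $G=Q\otimes Q^{op}$. The pairing $\mu^{op}$ is universal because $\mu$ is. The criterion of Lemma~\ref{criterion} is stable under tensor products of positive algebras. Hence $\mu\otimes\mu^{op}$ exhibits $S$ as $\DD_1G$.

For a left or right $G$-module $N$, put $N^\dagger=\Hom_G(N,A)$. This is an $S$-module on the same side, and the evaluation $N^\dagger\otimes N\to A$ is $S\otimes G$-linear. Regard $Q$ as a right $G$-module and let $N$ be a left $G$-module. The two evaluations and the map $A\otimes_{S\otimes G}A\to A$ give
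\[
\theta_N:Q^\dagger\otimes_SN^\dagger\longrightarrow(Q\otimes_GN)^\vee .
\]
For $N=A$ we have $N^\dagger\simeq S$, and $\theta_A$ is the adjunction equivalence $\Hom_G(Q,A)\simeq(Q\otimes_GA)^\vee$. If $N$ has weights $\ge m$, both sides have weights $\le-m$. So $\theta_Q$ is an equivalence.

Now $\mu$ is a map of $P\otimes Q$-bimodules, so it gives an $S$-linear map $P\to Q^\dagger$ on either side. Under $\Hom_G(Q,A)\simeq\End_Q(A)$ this is the map classifying $\mu$, which is an equivalence. With these identifications, $\theta_Q$ is adjoint to the map
\[
(P\otimes Q)\otimes_{S\otimes G}(P\otimes Q)\longrightarrow A\otimes_AA
\]
induced by $\mu$. That map is $h\mu$.

\emph{Step 3: assertion (2).} By Lemma~\ref{criterion}, $\mu'$ exhibits $P$ as $\DD_1\BAR Q$. By Step 2, $h(\mu')$ induces $hP\simeq(h\BAR Q)^\vee$. Since $h$ is symmetric monoidal and preserves geometric realizations, $h\BAR Q\simeq\BAR hQ$ and $h(\mu')=(h\mu)'$. Apply Lemma~\ref{criterion} again.

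\emph{Step 4: assertion (1) for $n=2$.} Let $u:Q\to\DD_2P$ classify $\mu$. Consider
\[
hQ\stackrel{hu}{\longrightarrow}h\DD_2P\longrightarrow\DD_1hP .
\]
The composite classifies $h\mu$, so it is an equivalence by Steps 3 and 1. The second map is an equivalence by Step 3, applied to the negative algebra $P$. Hence $hu$ is an equivalence. Suppose that $u$ is an equivalence in weights $<w$, where $w\ge1$, and let $E$ be its cofiber in weight $w$. The cofiber of $u^{\otimes I}$ in weight $w$ is then $\bigoplus_IE$, naturally for the operators of the cyclic bar construction. So the cofiber of $hu$ in weight $w$ is $E\otimes S^1\simeq E\oplus E[1]$. Thus $E=0$, and we conclude by induction.
\end{proof}

\subsection{Artin algebras}
Let $n=1$ or $2$, and put $U_m=\Free_n(A[-m-n])$ for $m\ge1$. Let $\TT_n\subset\Alg_n^+$ be the smallest full subcategory which contains $A$ and is closed under the pushouts $F\mapsto F\sqcup_{U_m}A$. It contains every $U_m$ and is closed under finite coproducts. By \eqref{dualfree}, $\DD_nU_m\simeq A\oplus A[m]$. So $\DD_n$ sends $\TT_n$ into $\Art_n$. A \emph{formal moduli problem} on $\Art_n$ is a reduced functor to small spaces which preserves the defining pullbacks.

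\begin{Proposition}\label{artin}
Suppose that $A$ is connective and bounded.
\begin{enumerate}
\item The functor $\DD_n$ gives mutually inverse equivalences between $\TT_n^{op}$ and $\Art_n$.
\item For $R\in\Art_2$, the map $\eta_R:h\DD_2R\to\DD_1hR$ classifying $h\mu$ is an equivalence.
\item The functor $B\mapsto\Map(\DD_n(-),B)$ is an equivalence from $\Alg_n^+$ to formal moduli problems on $\Art_n$. In particular, every $B$ is the colimit of the sifted diagram $(\TT_n)_{/B}$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $F\in\TT_n$ and $R=\DD_nF$. We first show that $F\to\DD_nR$ and, for $n=2$, $hF\to\DD_1hR$ are equivalences.

We work with filtered modules $\cdots\to X_{\le w}\to X_{\le w+1}\to\cdots$. The functors $\gr$ and $X\mapsto X_\infty=\colim_wX_{\le w}$ are symmetric monoidal and preserve colimits. Let $A(w)$ be $A$ in the stages $\ge w$ and zero below. We lift $F$ to a filtered algebra $\widetilde F$, one cell at a time. An attaching map $A[-m-n]\to\overline F$ factors through some stage $w-1\ge0$ of the lift already constructed, and we attach the cell along $A(w)[-m-n]$. Then $\gr\widetilde F$ is free on finitely many generators of positive weight, so it is positive.

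The object $\overline{\BAR^n\widetilde F}$ is a finite extension of objects $A(w)[1-m]$, so it is dualizable. Hence $\widetilde R=\DD_n\widetilde F$ satisfies $\widetilde R_\infty\simeq R$ and $\gr\widetilde R\simeq\DD_n\gr\widetilde F$. Its augmentation ideal is a finite extension of objects $A(-w)[m-1]$. In particular, the stages of $\widetilde R$ are connective, and the sufficiently negative ones vanish.

Let $(X,Y)$ be $(\widetilde F,\BAR^n\widetilde R)$ or $(h\widetilde F,\BAR h\widetilde R)$. Construction~\ref{abstract} gives a map $X\to Y^\vee$, where
\[
(Y^\vee)_{\le w}=(Y_\infty/Y_{\le-w-1})^\vee .
\]
Both $X$ and $Y^\vee$ vanish in negative stages, and the map is an equivalence on $\gr$ by Proposition~\ref{graded}. So it is an equivalence. The cofiber of $X_\infty\to(Y_\infty)^\vee$ is therefore $\colim_w(Y_{\le-w})^\vee$.

The object $Y$ is the realization of a simplicial object whose terms are tensor powers of $\widetilde R$. All their stages are connective. For each $k$, the stage $-w$ of the terms of simplicial degree $\le k$ vanishes when $w$ is large. Thus the connectivity of $Y_{\le-w}$ tends to infinity. Since $A$ is bounded, $\colim_w(Y_{\le-w})^\vee=0$. By Lemma~\ref{criterion}, this proves the two claims.

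It follows that $\DD_n$ is fully faithful on $\TT_n$. So every map $\DD_nF\to A\oplus A[m]$ comes from a map $U_m\to F$, and the essential image is closed under the pullbacks which define $\Art_n$. This proves (1) and (2).

For (3) we use Lurie's criterion \cite[Definitions 1.3.1, 1.3.9 and Theorem 1.3.12]{DAG}. For the self-adjoint functor $\DD_n$ it requires two things. There must be a full subcategory on which biduality holds, which contains $A$ and the $U_m$, and which is closed under pushouts along $U_m\to A$. The subcategory $\TT_n$ has these properties. In addition, the tangent spectrum functor must be conservative and preserve sifted colimits. Here that functor is $B\mapsto\overline B[n]$, so this holds. The last assertion follows because the restricted Yoneda functor to presheaves on $\TT_n$ is fully faithful and $(\TT_n)_{/B}$ has finite coproducts.
\end{proof}

\section{Goodwillie towers of deformation functors}\label{sectaylor}

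In this section $A$ is arbitrary. We identify the completions of $\Def_\CC$ and $\Def^u_H$ in Proposition~\ref{completion}.

\begin{Definition}
Let $\mathcal A$ be pointed with finite colimits. A map $f$ of reduced functors $\mathcal A\to\SSS$ is a \emph{jet equivalence} if $P_nf$ is an equivalence for all $n$. A functor $G:\mathcal A\to\SSS$ is \emph{local} if $\Map(-,G)$ sends jet equivalences to equivalences.
\end{Definition}

Every $n$-excisive functor is local, and local functors are closed under limits. In particular $\widehat X$ is local. A jet equivalence between local reduced functors is an equivalence.

\begin{Lemma}\label{jets}
Let $f$ be a map of reduced functors.
\begin{enumerate}
\item If $\Omega^mf$ is a jet equivalence for some $m$, then so is $f$.
\item If $\mathcal A=\KK$ and the restriction of $f$ along $\Free_2:\Perf_A\to\KK$ is a jet equivalence, then so is $f$.
\end{enumerate}
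\end{Lemma}

\begin{proof}
By Section~\ref{bggoodwillie}, it suffices to show that the spectrum-valued maps $\partial_jf$ are equivalences. For (1), $\partial_j$ commutes with $\Omega$, which is invertible on spectra. For (2), $\partial_jf$ is an equivalence on tuples of free algebras. Its source and target preserve finite colimits in each variable, and free algebras generate $\KK$ under finite colimits.
\end{proof}

We call a functor $(\Alg_2^+)^{op}\to\SSS$ \emph{admissible} if it lies in the closure under small limits of the functors $F\mapsto\Map_{\Mod_A}(F^{\otimes j},E)$, where $j\ge0$ and $E\in\Mod_A$.

\begin{Lemma}\label{admissible}
\begin{enumerate}
\item An admissible functor $G$ sends sifted colimits of algebras to limits. It is local on $(\Alg_2^+)^{op}$, and $G\circ\DD_2$ is local on $\KK$.
\item The functors $\Map_{\Alg_2^+}(-,B)$, $\Act_H(h(-))$ and $\KS(-,H)$ are admissible.
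\end{enumerate}
\end{Lemma}

\begin{proof}
(1) It suffices to treat the generating functors. The forgetful functor $\Alg_2^+\to\Mod_A$ preserves sifted colimits, which gives the first claim. It also preserves pullbacks, and pullbacks of modules are pushouts. So $\Map(F_1\otimes\cdots\otimes F_j,E)$ is excisive in each variable on $(\Alg_2^+)^{op}$, and its diagonal is $j$-excisive. The functor $\DD_2:\KK\to(\Alg_2^+)^{op}$ preserves finite colimits, so the composite is also $j$-excisive.

(2) Let $\mathcal P$ be the closure under colimits of the functors $F\mapsto F^{\otimes j}$ in $\Fun(\Alg_2^+,\Mod_A)$. If $\Phi\in\mathcal P$, then $\Map(\Phi(-),E)$ is admissible. The class $\mathcal P$ is closed under tensor products, hence under composition with the free $\bE_n$-algebra monad $T$. Suppose that $\Phi:\Alg_2^+\to\Alg_n$ has underlying functor in $\mathcal P$. For $E\in\Alg_n$, the monadic resolution gives
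\[
\Map_{\Alg_n}(\Phi(F),E)\simeq\varprojlim\nolimits_{[k]\in\Delta}\Map_{\Mod_A}(T^k\Phi(F),E),
\]
which is admissible. This applies to $\Phi(F)=F$ with $n=2$. By the cyclic bar construction it also applies to $\Phi=h$ with $n=1$ and $E=\End(H)$. Passing to augmented maps or to $S^1$-fixed points is a further limit.
\end{proof}

For an open set $U\subset\RR^2$ and $W\in\Perf_A$, put $\Phi^U_w(W)=\Conf_w(U)\otimes_{\Sigma_w}W^{\otimes w}$. Here $\Conf_w(U)$ is the space of ordered configurations of $w$ points. There are natural decompositions
\begin{equation}\label{weights}
\Free_2W\simeq\bigoplus_{w\ge0}\Phi_w^{\RR^2}(W),\qquad h\Free_2W\simeq\bigoplus_{w\ge0}\Phi_w^{\RR^2\setminus0}(W).
\end{equation}
The second is the formula for the factorization homology of a free algebra over $S^1\times\RR$ \cite[Proposition 5.5]{AF1}.

\begin{Lemma}\label{tails}
Let $L$ be an exact functor from $\Mod_A$ to spectra. The canonical map
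\begin{equation}\label{sumproduct}
\Omega^\infty L\Bigl(\bigoplus_{w\ge1}\Phi^U_w\Bigr)\longrightarrow\prod_{w\ge1}\Omega^\infty L\Phi^U_w
\end{equation}
of functors on $\Perf_A$ is a jet equivalence. Its target is the limit of its Goodwillie tower.
\end{Lemma}

\begin{proof}
Each side is the product of the $n$-excisive functor $\prod_{w\le n}\Omega^\infty L\Phi^U_w$ and a tail indexed by $w>n$. It suffices to show that $\partial_j$ of either tail vanishes for $j\le n$. The $j$-th cross effect of the tail is the corresponding sum or product of the terms
\[
\Phi_{\mathbf w}=\Conf_w(U)\otimes_{\Sigma_{w_1}\times\cdots\times\Sigma_{w_j}}\bigl(W_1^{\otimes w_1}\otimes\cdots\otimes W_j^{\otimes w_j}\bigr),
\]
where all $w_i\ge1$ and $w=\sum w_i>n$. In each term some $w_i$ is at least $2$. In that variable, the stabilization map $\Sigma^2\Phi_{\mathbf w}(\dots,W_i,\dots)\to\Phi_{\mathbf w}(\dots,\Sigma^2W_i,\dots)$ is induced by the diagonal
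\[
\Conf_w(U)_+\wedge S^2\longrightarrow\Conf_w(U)_+\wedge(S^2)^{\wedge w_i}.
\]
For a configuration $x$, let $x_1,\dots,x_{w_i}\in\RR^2$ be its points labelled by $W_i$. The formula
\[
(x,z)\mapsto(x,z+sx_1,\dots,z+sx_{w_i}),\qquad0\le s\le\infty,
\]
is an equivariant null-homotopy of the diagonal. It is continuous at $s=\infty$ because some coordinate has norm at least $s|x_1-x_2|/2$.

A sum or product of null maps is null. Hence the composite of any two consecutive transition maps in the colimit defining $\partial_j$ is null, and the colimit is contractible.
\end{proof}

Contraction with $\mu'':R\otimes\BAR^2\DD_2R\to A$ defines a map
\[
\kappa_M:\bV_M(R)\longrightarrow\Map(\overline{\BAR^2\DD_2R},M)\simeq\FF_{t_2(M)}(R).
\]

\begin{Proposition}\label{completion}
On $\KK$, the maps $\kappa_M$, $J_\CC$ and $J^u$ are jet equivalences. The functors $\FF_B$ and $\FF^u_H$ are the limits of their Goodwillie towers. Consequently
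\[
\widehat\bV_M\simeq\FF_{t_2(M)},\qquad\hDef_\CC\simeq\FF_{B_\CC},\qquad\hDef^\cyc_H\simeq\FF^\cyc_H .
\]
\end{Proposition}

\begin{proof}
Let $R=\Free_2W$ with $W$ perfect, and give $W$ weight $1$. The graded Koszul dual of $R$ is $F=t_2(W^\vee)$, and forgetting the grading gives the ungraded Koszul dual. By Proposition~\ref{graded}, in the graded sense $R\simeq\DD_2F$ and $hR\simeq\DD_1hF$. So the pairings of $R$ with $\BAR^2F$ and of $hR$ with $\BAR hF$ are perfect in each weight, naturally in $W$.

By \eqref{weights} and Proposition~\ref{loops}, the restrictions of $\kappa_M$, $\Omega^3J_\CC$ and $\Omega^2J^u$ along $\Free_2$ are therefore maps of the form \eqref{sumproduct}. The three functors $L(V)$ are
\[
M\otimes V,\qquad\Omega\map(\id_\CC,\id_\CC\otimes V),\qquad\Omega\map(H,H\otimes V).
\]
Lemmas~\ref{tails} and~\ref{jets} show that the three maps are jet equivalences.

Let $Y$ be $\FF_B$ or $\FF^u_H$. In both cases $\Omega^2Y\circ\Free_2$ is the target of a map \eqref{sumproduct}; for $\FF_B$ we use $\Omega^2\FF_B\simeq\FF_{t_2(\overline B)}$, which follows from \eqref{loopstrivial}. By Lemma~\ref{tails}, $Y\to\widehat Y$ becomes an equivalence after looping twice and restricting along $\Free_2$. So it is a jet equivalence by Lemma~\ref{jets}. The functor $Y$ is local by Lemma~\ref{admissible}, and so is $\widehat Y$. Hence $Y\simeq\widehat Y$. The last displayed equivalence is obtained from the equivariant equivalence $\hDef^u_H\simeq\FF^u_H$ by taking fixed points.
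\end{proof}

\section{Moduli and Kontsevich--Soibelman algebras}\label{secmain}

We now prove the results stated in the introduction.

\subsection{Arbitrary base rings}
Let $G$ be a functor on $(\Alg_2^+)^{op}$. A point of $G(B)$ can be restricted along the maps $\DD_2R\to B$. This gives a map
\[
\rho_B:G(B)\longrightarrow\Map(\FF_B,G\circ\DD_2).
\]

\begin{Proposition}\label{yoneda}
If $G$ is admissible, then for functors on $\KK$ the map $\rho_B$ is an equivalence for every $B\in\Alg_2^+$.
\end{Proposition}

\begin{proof}
First let $B=t_2(M)$. Since $G\circ\DD_2$ is local and $\kappa_M$ is a jet equivalence, we may replace the target of $\rho_B$ by $\Map(\bV_M,G\circ\DD_2)$. Both this space and $G(t_2(M))$ send filtered colimits in $M$ to limits. So we may assume that $M=W^\vee$ is perfect. Then $\bV_M$ is corepresented by $\Free_2W$, and $\kappa_M$ sends the universal point to the equivalence \eqref{dualfree}. The claim follows from the Yoneda lemma.

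By \eqref{loopstrivial}, the proposition now holds for all algebras of the form $\Omega^2B$. For any $B$, let $B_\bullet$ be the \v Cech nerve of $A\to B$, so that $B_k\simeq\Omega(B^{\times k})$. The augmentation ideal functor is conservative and preserves limits and geometric realizations. Since $\Mod_A$ is stable, it follows that $|B_\bullet|\simeq B$. The map $|\FF_{B_\bullet}|\to\FF_B$ is objectwise the inclusion of the base component. So it is a jet equivalence by Lemma~\ref{jets} (1). Thus $\rho_B$ is the limit of the maps $\rho_{B_k}$. Applying this twice, we obtain the proposition first for all $\Omega B$ and then for all $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
(1) By Proposition~\ref{completion} and \eqref{loopstrivial}, $\FF_B$ is a Taylor stack. Proposition~\ref{yoneda} with $G=\Map(-,B')$ shows that $B\mapsto\FF_B$ is fully faithful. This functor preserves limits, and its essential image contains every $\widehat\bV_M$.

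All iterated loops of a Taylor stack are local. By induction, it remains to show that a local reduced functor $X$ lies in the essential image if $\Omega X$ does. In that case the \v Cech nerve of $*\to X$ is $\FF_{B_\bullet}$ for a group object $B_\bullet$ in $\Alg_2^+$. Put $B=|B_\bullet|$. Then $B_1\simeq\Omega B$, as one checks on augmentation ideals. Hence both maps
\[
X\longleftarrow|\FF_{B_\bullet}|\longrightarrow\FF_B
\]
are equivalences after looping, so they are jet equivalences. Both targets are local, and therefore $X\simeq\FF_B$.

(2) The first equivalence is in Proposition~\ref{completion}. The second is Proposition~\ref{yoneda} for $G=\KS(-,H)$, since $G\circ\DD_2=\FF^\cyc_H$.

(3) The first statement is in Proposition~\ref{completion}. The square in Construction~\ref{square} is the same as an $S^1$-equivariant square with vertical maps $J_\CC$ and $J^u$, where $S^1$ acts trivially on the left column. Complete it and take fixed points on the right. This identifies $\widehat M^\cyc_\CC$ with $\mathfrak T_\CC$, which by definition is the image of the Hochschild pair under $\rho_{B_\CC}$.
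\end{proof}

\subsection{Bounded base rings}

\begin{proof}[Proof of Theorem~\ref{main2}]
(1) The left square is Construction~\ref{square}. By Proposition~\ref{artin} (2), the $S^1$-equivariant map $\eta_R$ identifies $\FF^\cyc_H(R)$ with $\Act_H(\DD_1hR)^{hS^1}$ for $R\in\Art_2$. The forgetful functors preserve pullbacks and trivial square-zero extensions, so they send $\Art_\infty$ into $\Art_2$ and $\Art_1$.

For commutative $R$ there is a natural equivariant map of algebras $hR\simeq R\otimes S^1\to R$, where $S^1$ acts trivially on $R$ \cite[Lemma 3.5]{I2}. The naturality in Construction~\ref{abstract} gives an equivariant square
\[
\xymatrix{
\Def_H(hR)\ar[r]\ar[d]&\Def_H(R)\ar[d]\\
\Act_H(\DD_1hR)\ar[r]&\Act_H(\DD_1R).
}
\]
For $H=\Hl$ its fixed points are the right square of \eqref{maindiagram}. The functors $\FF_{B_\CC}$ and $\FF^{S^1}_{\Hl}$ are formal moduli problems by Proposition~\ref{artin} (3). In the setting of \cite{I2}, these constructions specialize to those of \cite[Section 8]{I2}.

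(2) For $R\in\Art_2$, the module $\BAR^2\DD_2R$ is perfect, and its dual is $R$ by Proposition~\ref{artin} (1). So $\Omega^3J_\CC$ is an equivalence on $\Art_2$ by Proposition~\ref{loops}.

Identify $\Art_2$ with $\TT_2^{op}$, and let $i:\TT_2^{op}\to(\Alg_2^+)^{op}$ be the inclusion. The right Kan extension $i_*$ is fully faithful and preserves limits. It preserves reduced functors because $A\in\TT_2$. Put $G=\KS(-,H)$, so that $i^*G=\FF^\cyc_H$. The functors $G$ and $\Map(-,B_\CC)$ send sifted colimits to limits. So Proposition~\ref{artin} (3) gives
\[
i_*\FF^\cyc_H\simeq G,\qquad i_*\FF_{B_\CC}\simeq\Map(-,B_\CC).
\]
The two maps in the theorem thus become
\[
G(B_\CC)\longrightarrow\Map(\Map(-,B_\CC),G)\longrightarrow\Map(i_*\Def_\CC,G).
\]
The first is an equivalence by the Yoneda lemma. The map $\Omega^3i_*J_\CC\simeq i_*\Omega^3J_\CC$ is an equivalence. So $i_*J_\CC$ is a jet equivalence on $(\Alg_2^+)^{op}$ by Lemma~\ref{jets} (1). Since $G$ is local by Lemma~\ref{admissible}, the second map is an equivalence. The space of pairs in the statement is the fiber of the composite over $J^\cyc\circ M^\cyc_\CC$. It contains the Hochschild pair by Construction~\ref{square}.
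\end{proof}

\begin{Remark}
The uniqueness argument also applies in the original setting of \cite{I2}. Replace $\TT_2\subset\Alg_2^+$ by the dense subcategory of dg Lie algebras which are free on finitely many generators of negative degree \cite{He}, and take $G(L)=\Map(L^{S^1},\End(\Hl))^{hS^1}$. The proof of Lemma~\ref{admissible} applies with the free Lie algebra monad. It follows that the Lie algebra action constructed in \cite{I2} is the only one which makes the left square commute on trivial square-zero extensions.
\end{Remark}

\begin{proof}[Proof of Corollary~\ref{maincor}]
Since $A$ is a field and $H$ is bounded below, $\Def_H$ is a formal moduli problem on $\Art_1$ \cite[Proposition 5.2.14]{DAG}. The map $\Def_H\to\Act_H\circ\DD_1$ is an equivalence after two loops by Propositions~\ref{loops} (1) and~\ref{artin} (1). So it is an equivalence on tangent spectra, and hence an equivalence of formal moduli problems.

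Let $R\in\Art_2$. The algebra $hR$ is connective with finite-dimensional homotopy groups, and $\pi_0hR=\pi_0R$ has nilpotent augmentation ideal. Therefore $\tau_{\le n}hR\in\Art_1$ \cite[Section 3.2]{DAG}. The fiber of $\BAR hR\to\BAR\tau_{\le n}hR$ is $(n+1)$-connective. So $\DD_1hR\simeq\colim_n\DD_1\tau_{\le n}hR$. We obtain natural equivariant equivalences
\[
\varprojlim\nolimits_n\Def_H(\tau_{\le n}hR)\simeq\varprojlim\nolimits_n\Act_H(\DD_1\tau_{\le n}hR)\simeq\Act_H(\DD_1hR).
\]
Taking fixed points gives $\varprojlim_n\Def^{\cyc,n}_H\simeq\FF^\cyc_H$, compatibly with the maps from $\Def^\cyc_H$. Now apply Theorem~\ref{main2} (2).
\end{proof}

\subsection{Two counterexamples}
In both examples $A$ is a $\QQ$-algebra and $R=A\oplus A\epsilon$ with $|\epsilon|=1$. This algebra is Artin and is also the free $\bE_2$-algebra on $\epsilon$. Its Koszul dual $\DD_2R=A\oplus A\xi$, where $|\xi|=-3$, is commutative and is the free $\bE_2$-algebra on $\xi$.

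\begin{Example}\label{weyl}
Let $A=\QQ$, and let $E$ be the Weyl algebra on generators $y,u$ with $uy-yu=1$, $|y|=2$ and $|u|=-2$. Put $\CC=\RMod_E$. The Koszul resolution gives $\Hu\simeq\QQ$ and $\Hl\simeq\QQ[2]$. So $\FF_{B_\CC}(R)\simeq K(\QQ,3)$ is connected.

Let $E_R$ be $R\otimes E$ with the differential $dy=\epsilon$, $du=0$. Filtering by the degree in $y$ shows that it is semifree over $R$. Hence $\RMod_{E_R}$ is a deformation of $\CC$. The inclusion $\QQ[u]\to E_R$ is a quasi-isomorphism, so $hE_R$ is unbounded below. For the trivial deformation, $h(R\otimes E)\simeq hR[2]$ is connective. These two deformations have equivalent images under $J_\CC$ and inequivalent images under $M^\cyc_\CC$. Thus $M^\cyc_\CC$ does not factor through $J_\CC$, and neither $J_\CC$ nor $J^\cyc$ is injective on components.
\end{Example}

\begin{Example}\label{unbounded}
Let $A=\QQ[t]$ with $|t|=2$, and put $F=\DD_2R$. Then $\pi_*hF=\QQ[t,\xi,d\xi]$ with $|d\xi|=-2$. The element $t\,d\xi$ acts on $\BAR hR$ by lowering the weight, hence locally nilpotently. So $1-t\,d\xi$ acts invertibly on $\BAR hR$ and on its dual, and it becomes a unit in $\pi_0\DD_1hR$.

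Now let $\CC=\RMod_F$, and let $x\in\FF_{B_\CC}(R)$ classify the action of $\Theta F$ on itself. Then $\mathfrak T_\CC(x)$ is the action of $hF$ on $\Hl=hF$ by multiplication. Here $1-t\,d\xi$ does not act invertibly, so the action does not extend to $\DD_1hR$. Hence Theorem~\ref{main2} (1) fails over this connective but unbounded base, while Theorem~\ref{main1} still applies.
\end{Example}

\end{document}
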